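# Late starters win: exact exponents for the boom and bust of trends

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population that copies whatever is growing fastest passes through cycles of consensus and collapse. I solve Bettencourt's agent based model of these cycles at the level of exponents, for $N$ highly conformist agents and $L=N^\beta$ trends with $0<\beta<1/2$. The deterministic approximation fails even as $N\to\infty$. The winner is a late starter, smaller than a typical new trend by a factor $L^{\kappa}$, and a cycle lasts $(1+\kappa\beta)\log_2N$ steps. The exponent $\kappa\approx0.29$ is given exactly by a Gaussian persistence eigenvalue. I obtain the entropy and the percolation cumulants throughout the cycle, the susceptibility exponent $\gamma=2$, and Zipf's law for trend sizes. Predictability has a sharp threshold at $\beta_c=1/[3(1+\kappa)]\approx0.26$. Below it, the fastest trend at the moment the old one vanishes is the next winner. Above it, no forecast made at that moment succeeds. All results are proved for the stochastic finite population.

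## I. Introduction

When a fashion ends, many candidates compete to replace it, and an observer would like to know which will prevail. Imitation makes this hard, because it amplifies accidents. Information cascades provide a theory of this effect [1], and artificial cultural markets have shown it experimentally [2].

Bettencourt [3] proposed a model in which agents adopt the trend of a random acquaintance whenever it is growing faster than their own. His simulations showed cycles of order and disorder, a susceptibility peak growing as $N^\gamma$ with $\gamma\simeq2$, and broad size distributions. He interpreted these as a kind of self-organized criticality. He also found that three natural ways of forecasting the winner deteriorate as the number of trends grows. The decay of the old trend was described analytically. For the competition among its successors, he assumed that half of them disappear at each step.

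Later work has produced fashion cycles by other mechanisms, including signalling [4], copied preferences [5], memory of abandoned opinions [6] and epidemic-like feedback [7]. I know of no solution of the momentum model itself. Its closest solved relative is binary tournament selection, where types have fixed fitnesses and the best takes over in about $\log_2N$ generations [8]. Externally imposed fitness noise has also been studied [9]. In trend dynamics the noise is generated by the population and is strongest for the smallest trends. I show that this changes the leading behavior of the cycle.

Several ingredients are borrowed. A branching process is unusually small mainly when it starts late [10]. Reflected recursions can be unfolded by time reversal, as in queueing theory [11]. The persistence of a Gaussian autoregressive sequence is governed by an eigenvalue [12,13]. The picture of a front led by rare individuals and halted by discreteness is familiar from Ref. [14].

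Section II defines the model and states the theorem. Section III treats the birth and death of trends, and Sec. IV the race among the leaders. Section V derives the cumulants and time averages. Section VI discusses what remains open.

## II. The model and its cycle

### A. Rules and conventions

There are $N$ agents and $L$ labels. Label $i$ has $n_i(t)$ members, share $x_i=n_i/N$ and growth factor $g_i(t)=n_i(t)/n_i(t-1)$. Its momentum is $1-1/g_i$. At each step all agents independently contact a uniformly chosen agent, possibly themselves. They adopt the contact's label if its momentum is strictly larger than that of their own.

In Ref. [3] agents also search for empty labels when their trend's growth has slowed to a positive momentum below $p_{\rm crit}$. I consider $0<p_{\rm crit}\le1/N$, the regime in which complete cycles were observed. A positive momentum is at least $1/N$, so I take the search to occur only when a label holding the whole population stops growing. Each of the other $L-1$ labels then acquires one member.

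This state is time $0$. The old label is the *incumbent* and the others are *challengers*. The cycle ends at the first time $T$ when one label, the *winner*, holds everyone. The observables of Ref. [3] are the entropy, the percolation strength and the susceptibility:
$$S=-\sum_i x_i\ln x_i,\qquad P_c=\max_i n_i,\qquad S_c=\sum_i n_i^2-P_c^2 .$$

### B. Global behavior of a cycle

Let $r=2^{3/2}$, and let $U_0=0$, $U_j=U_{j-1}/r+Z_j$ with independent standard Gaussians $Z_j$. Theorem 1 of Ref. [13] gives
$$\Pr(U_1,\dots,U_j\le0)\asymp\lambda^j. \tag{1}$$
Here $\lambda$ is the largest eigenvalue of the transition operator of $U$, restricted to a half line. This operator is self-adjoint for the stationary measure. The Rayleigh quotient of a constant and the Hilbert–Schmidt norm are Gaussian quadrant integrals, and they give
$$0.615<\frac12+\frac{\arcsin(1/r)}{\pi}\le\lambda\le\Big[\frac87\Big(\frac14+\frac{\arctan(1/r)}\pi\Big)\Big]^{1/2}<0.640 .$$
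Define
$$\kappa=\frac{\ln(2^{3/2}\lambda)}{3/2-\ln\lambda},\qquad\text{so that}\quad 0.278<\kappa<0.305. \tag{2}$$

**Theorem.** Let $L=N^{\beta+o(1)}$ with $0<\beta<1/2$. Put $\ell=\log_2N$ and $t=\lfloor\tau\ell\rfloor$, with $0<\tau<1+\kappa\beta$ fixed. The following hold as $N\to\infty$, with $o(1)$ terms vanishing in probability.

(i) The incumbent disappears at time $(1-\beta+o(1))\ell$, and $T=(1+\kappa\beta+o(1))\ell$.

(ii) At time $t$ the future winner has $N^{(\tau-\kappa\beta)_++o(1)}$ members.

(iii) If $\tau<1-\beta$, then $S=o(1)$, $P_c=(1-o(1))N$ and $S_c=N^{\beta+2\tau+o(1)}$. If $\tau>1-\beta$, put $q=(1+\kappa\beta-\tau)/(1+\kappa)$. Then $N^{q+o(1)}$ labels are occupied, and
$$S=(q+o(1))\ln N,\qquad P_c=N^{1-q+o(1)},\qquad S_c=N^{2-q+o(1)} .$$

(iv) Let $\tau_*=2/3+\kappa\beta$. If $\tau>\tau_*$, then with probability tending to one the winner is the unique fastest label at all times from $t$ to $T$. If $\tau<\tau_*$, every forecast based on the full history up to $t$ names the winner with probability tending to zero.

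Comparing (i) with (iv) gives the threshold for forecasting at the moment the incumbent disappears:
$$\beta_c=\frac1{3(1+\kappa)},\qquad 0.255<\beta_c<0.261 .$$

A heuristic count explains Eq. (2). A new label stays at one member for $k$ steps with probability $e^{-k}$. It is then smaller than its rivals, so its momentum fluctuates more, and it can overtake them. It must remain near the top of the ranking for $\frac23(\log_2L+k)$ steps, at a cost $\lambda$ per step. By then it has $n\approx N^{2/3}$ members, its share $n/N$ exceeds its noise $n^{-1/2}$, and its lead is safe. The longest delay achieved by any label solves $Le^{-k}\lambda^{\frac23(\log_2L+k)}=1$, which gives $k=\kappa\log_2L$. The proof below controls the interactions that this count ignores.

## III. Bust: the birth and death of trends

Throughout, $t\le3\ell$, a prime denotes time $t+1$, and
$$H=\ln N,\quad\Lambda=H^2,\quad m=N/L,\quad y_t=2^t/m,\quad\eta=N^{-1/40},\quad\alpha=1/\ln2 .$$
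An event holds *with high probability* (w.h.p.) if its probability tends to one. It is *overwhelmingly likely* if it fails with probability below every power of $N$. Such events, once established, are assumed to hold thereafter.

### A. One step of the dynamics

A *block* is the set of occupied labels with a given momentum. Lay the blocks along $[0,1]$, fastest first, with lengths equal to their shares. Let $a_i$ and $b_i$ be the shares strictly ahead of and behind label $i$, and let $u_i$ be the midpoint of its block. Given the present state,
$$n_i'=n_i-O_i+I_i,\qquad O_i\sim{\rm Bin}(n_i,a_i),\quad I_i\sim{\rm Bin}(Nb_i,x_i),$$
with $O_i$ and $I_i$ independent. The mean of $n_i'$ is $\mu_i=2(1-u_i)n_i$.

By Bernstein's inequality it is overwhelmingly likely that, for all $i$ and $t$,
$$|n_i'-\mu_i|\le\Lambda\max(\sqrt{\mu_i},1). \tag{3}$$
The next ranking is in increasing order of $d_i=1-g_i'/2$. Equation (3) implies
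$$|d_i-u_i|\le w_i:=\Lambda/\sqrt{n_i},\qquad n_i(t+j)\le2^j\big(\sqrt{n_i(t)}+2\Lambda\big)^2, \tag{4}$$
the latter by iterating $\sqrt{n'}\le\sqrt{2n}+\Lambda/2$.

Call a label *grown* if $n_i\ge N^{1/10}$, and *tiny* otherwise. Tiny labels have total share at most $N^{-2/5}$, and at most $3N^{-2/5}$ one step later.

**Lemma 1.** The process can be built with independent standard Gaussians $Z_i(t)$, those of time $t$ being independent of the history up to $t$, so that the following is overwhelmingly likely. All $|Z_i(t)|\le H$, and every grown label with $u_i\le2\eta$ satisfies
$$d_i=u_i+\frac{Z_i(t)+O(N^{-1/100})}{2\sqrt{n_i}}. \tag{5}$$

*Proof.* Visit the labels in rank order, revealing at each visit which agents contacted that label. When $i$ is reached, $O_i$ is known. Let $A$ be the share of labels already visited, and $B$ the number of agents behind $i$ whose contact is still unrevealed. Then $I_i$ is conditionally ${\rm Bin}(B,x_i/(1-A))$. Generate it from $-Z_i(t)$ by matching quantiles.

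Bobkov's theorem [15] states that a sum of independent centered variables $\xi_j$ with total variance one is within $C_p(\sum E|\xi_j|^{p+2})^{1/p}$ of a standard Gaussian in $L^p$, under this coupling, for every $p\ge1$. For a standardized binomial of variance $v$ the bound is $C_pv^{-1/2}$.

It is overwhelmingly likely that $B=Nb_i(1-A)+O(\Lambda\sqrt N)$ and $O_i=n_ia_i+O(\Lambda\sqrt{\eta n_i})$. Each of $A$, $x_i$ and $1-b_i$ is at most $4\eta$. Hence $I_i$ has conditional mean $n_ib_i+O(\Lambda\sqrt{\eta n_i})$ and variance $n_i(1+O(\eta))$. Markov's inequality with large $p$ gives (5). ∎

### B. The birth of the challengers

Let $t_1$ be the last time with $y_t\le1/\Lambda$, and let $Y_t$ be the challengers' total share. Let $\tilde t$ be the first time that a challenger shrinks or $|Y_t/y_t-1|>1/H$. Before $\tilde t$ the incumbent is alone in last place.

Put $j_0=\lceil\ell/10\rceil+1$. A challenger is in *class $k$* if $k+j_0\le t_1$, $k+j_0<\tilde t$, and its size at time $k+j_0$ lies in $[2^{j_0-1},2^{j_0+1}]$. Thus $k$ measures its delay. Classes may overlap.

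**Lemma 2.** A given challenger is in class $k$ with probability at most $e^{-k}N^{o(1)}$. Moreover, w.h.p.:

(a) $\tilde t>t_1$.

(b) The sizes $\nu_i=n_i(t_1)$ satisfy $\min\nu_i\ge N^{0.153}$ and $\sum1/\nu_i\le N^{2\beta-1+o(1)}$.

(c) Every challenger has a class, and all classes present satisfy $m2^{-k}\ge N^{0.153}$. A member of class $k$ obeys
$$2^{t-k}/3\le n_i(t)\le3\cdot2^{t-k} \tag{6}$$
from time $k+j_0$ to $t_1$, and afterwards for as long as $u_i\le2\eta$.

(d) Each class with $0\le k\le\frac12\ln L$ has at least $Le^{-k}N^{-o(1)}$ members.

*Proof.* Before $\tilde t$ we have $NY'=NY+{\rm Bin}(N-NY,Y)$. The accumulated relative deviation from doubling up to $t_1$ is therefore $O(1/\Lambda)$, with overwhelming probability.

Fix a small $\zeta>0$. Since $2^{-\alpha}=e^{-1}$, Chebyshev's inequality provides a constant $n_0$ such that challengers of size $n\ge n_0$ satisfy $E[(n'/n)^{-\alpha};n'\ge n]\le e^{-1}+\zeta$. For $n<n_0$, the Poisson limit gives $\Pr(n'=n)=e^{-n}+o(1)$. Put $\phi(n)=n^{-\alpha}$ for $n\ge n_0$, and $\phi(n)=(2/\zeta)^{n_0-n}$ otherwise. In both cases $E[\phi(n');n'\ge n]\le(e^{-1}+\zeta)\phi(n)$. Hence
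$$E[n_i(t)^{-\alpha};\tilde t>t]\le C_\zeta(e^{-1}+\zeta)^t,\qquad t\le t_1. \tag{7}$$
As $\zeta$ is arbitrary, the bound on class probabilities follows.

A challenger of size $n$ shrinks with probability at most
$$\Pr(O\ge1)\Pr(I\le n/2)+\Pr(O>n/2)\le Cy_tn^{-\alpha}.$$
By (7), the sum over labels and times is $O(L^2/N)$. This proves (a).

Equation (7) also gives $\sum\nu_i^{-\alpha}\le Lm^{-\alpha}N^{o(1)}$ w.h.p. Part (b) follows from this, Hölder's inequality, and $1-(1+\ln2)/2>0.153$.

By (4), a challenger cannot jump over the interval defining the classes. Once it has $\Lambda^4$ members, its relative deviations from doubling are at most $u_i+w_i$, and these sum to $o(1)$. This and (b) prove (c).

For (d), count the labels that stay at size one for $k$ steps and then double exactly until they pass $\Lambda^4$. These lie in class $k$. At such times $y_t\le N^{-0.3}$, so w.h.p. no challenger of size at most $\Lambda^4$ loses two members in one step. In the sequential construction of Lemma 1, its inflow is within $N^{-0.1}$ of ${\rm Poisson}(n)$ in total variation. A singleton therefore remains one with conditional probability $e^{-1}-o(1)$, whether $O_i=0$ or $1$. Each of the $O(\ln\Lambda)$ doublings has conditional probability at least $\Lambda^{-3}$. Chernoff's bound at each step gives (d). ∎

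### C. The death of a trend

Call a grown label *exposed* if $a_j<\Lambda^3/\sqrt{n_j}$. For $N^{-1/3}\le\rho\le\eta$, call the state *calm at scale $\rho$* if the exposed labels with $w_j>\rho/\Lambda$ have total share at most $\rho/\Lambda$. Every state is calm at scale $\eta$.

**Lemma 3.** In a state calm at scale $\rho$, a grown label with $a_i\ge\max(\rho,\Lambda w_i)$ that remains occupied satisfies
$$a_i'\ge2a_i-a_i^2-14h,\qquad h=\min(a_i,\eta)/\Lambda .$$

*Proof.* The labels with $u_j<a_i-2h$ cover all but $4h$ of $[0,a_i]$. Discard those that are tiny or have $w_j>h$. Grown labels with $w_j>h$ occur only if $a_i\le\eta$, and they are then exposed. By calmness, at most $2h$ is discarded.

The remaining labels have $d_j<a_i-h\le d_i$, so they stay ahead. Since $\sum_{j\text{ ahead}}2(1-u_j)x_j=2a_i-a_i^2$, their new share is at least $2a_i-a_i^2-12h-2h$. ∎

Call a label *retired* if $a_i>\eta$. A dying label becomes noisy again, so we must exclude its revival.

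**Lemma 4.** W.h.p., every label retired at time $t$ stays retired while it is occupied, and is empty by time $t+\log_2(1/a_i(t))+o(\ell)$. From $t_1$ on, all labels that have not retired are grown.

*Proof.* Retirement before $t_1$ requires $y_t\ge\eta/2$. All labels are then grown, by (4) and Lemma 2(b).

Put $c=1-a_i$, so that $cn_i\le\mu_i\le2cn_i$. Let $s_1$ be the first time with $c<\Lambda^{-8}$. While a retired label is grown, Lemma 3 multiplies $a_i$ by at least $2-O(1/\Lambda)$ per step up to $1/\Lambda$. It then brings the label to $s_1$ in $O(\ln\Lambda)$ more steps. The product of the factors $c$ between $t_1$ and $s_1$ is thus $N^{-o(1)}$. By induction, $n_i\ge\nu_iN^{-o(1)}$ throughout, and the label is indeed grown.

By (3), any label that survives a step has $\mu_j\le4\Lambda^2n_j'$, that is, $1-u_j\le2\Lambda^2g_j'$. Survivors with $g_j'\le g$ therefore had total share at most $4\Lambda^2g$, and now have at most $4\Lambda^2g^2$. Thus every occupied label satisfies
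$$c\le4\Lambda^2g_i^2. \tag{8}$$

After $s_1$, as long as $n_i'\ge\Lambda^4$, we have $g_i'\le4c$ and so $c'\le c^{3/2}$. Since $c\ge1/N$, the size first falls below $\Lambda^4$ at a time $s_2=s_1+O(\ln H)$. At that time (3) gives $g_i\le2\Lambda^{-2}$. By (8), the label is still retired if it is occupied.

Now consider $M(s)=n_i(s)/n_i(s-1)^2$, set to zero once the label is empty. We have $E[M(s_1+1)\mid\text{past}]\le2/n_i(s_1)$. Whenever (8) holds,
$$E[M(s+1)\mid\text{past}]\le2c/n_i(s)\le8\Lambda^2M(s).$$
Survival to $s_2+1$ would force $M(s_2+1)\ge\Lambda^{-8}$. By Markov's inequality this has probability at most $\Lambda^{O(\ln H)}/n_i(s_1)\le N^{o(1)}/\nu_i$. The sum over labels tends to zero by Lemma 2(b). ∎

At time $t_1$ the incumbent has $a_i\asymp1/\Lambda$. It therefore disappears at time $\log_2m+o(\ell)$, which is the first claim of (i).

## IV. Boom: the race for the lead

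### A. Motion near the top of the ranking

Call the state *fine at scale $\rho$* if every block with $a\le\eta$, other than the incumbent's, has share at most $\max(a,\rho)/\Lambda$. Unretired challengers then have $u_i\le2\eta$, so (5) and (6) apply to those that are grown.

**Lemma 5.** Suppose the state is calm and fine at scale $\rho$, and $\rho\le x\le\min(\eta,y_t)/5$. If $d_i\le x$, then both $a_i'$ and $u_i'$ equal $2(d_i)_++O(x/\Lambda)$.

*Proof.* Put $h=x/\Lambda$. A grown label with $w_j>h$, and with $u_j\le x+h$ or $d_j\le x$, has $a_j\le x+w_j$ and is exposed. These labels and the tiny ones have share $O(h)$ before and after the step. All other relevant labels have $|d_j-u_j|\le h$.

The incumbent lies beyond $2x$. By fineness, the labels with $u_j\le v$ have share $v_++O(h)$ for every $v\le2x$. The labels with $d_j<d_i$, or with $d_j\le d_i$, therefore had share $(d_i)_++O(h)$. Apart from the exceptions above, they grow by a factor $2+O(x)$, and $x^2\le h$. ∎

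When the state is not calm at the scale of $a_i$, a weaker bound survives.

**Lemma 6.** It is overwhelmingly likely that every grown label with $\max(\Lambda^2N^{-1/3},\Lambda w_i)\le a_i\le\eta$ has $a_i'\ge0.9a_i$.

*Proof.* Put $h=a_i/\Lambda$. The grown labels with $u_j<a_i-2h$ have share at least $a_i-5h$. Those with $w_j\le h$ stay ahead of $i$. Each of the others has share at most $\Lambda^4/(Na_i^2)\le a_i/\Lambda^2$. By (5), it stays ahead if $Z_j\le-0.01$, and these are independent events of probability above $0.49$. By Hoeffding's inequality a share at least $0.47a_i$ stays ahead. It grows by a factor at least $2(1-\eta)$. ∎

Let $\delta=H^{-1/2}$, and define two reflected walks by $V_0^\pm=0$ and $V^\pm_{j+1}=r(V^\pm_j+Z_j\pm\delta)_+$.

**Lemma 7.** For $j\le3\ell$,
$$\Pr(V_j^+=0)\ge\lambda^jN^{-o(1)},\qquad\Pr(V_j^-\le3H)\le\lambda^jN^{o(1)} .$$

*Proof.* First take $\delta=0$. Unfolding the recursion gives
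$$V_j=\max_{0\le l\le j}\,(rZ_{j-1}+\dots+r^lZ_{j-l}).$$
The sums divided by $r^l$ have the joint law of the $U_l$. So $\Pr(V_j=0)\asymp\lambda^j$ by (1).

If the last zero occurs at $l<j$, then $V_j$ equals a Gaussian sum with standard deviation at least $r^{j-l}$, independent of $V_l$. Since $r\lambda>1$,
$$\Pr(V_j\le3H)\le CH\sum_{l\le j}\lambda^lr^{l-j}=O(H\lambda^j).$$

Finally, by Hölder's inequality, a shift of all $Z_l$ by $\pm\delta$ raises a probability $P$ to at most $P^{1-1/p}e^{pj\delta^2/2}$. Take $p=\sqrt H$ and apply this in both directions. ∎

### B. A front of ever later starters

Define $\theta$ by $\lambda=r^{-\theta}$, and put
$$\omega=\tfrac32+\alpha-\tfrac\theta2\in(2.7,2.73),\qquad\chi=\frac{\alpha+\theta}\omega\in(0.68,0.71).$$
Then $\kappa=(1-\theta)/(\alpha+\theta)=\frac23(1/\chi-1)$. With $t_0=\frac23\log_2m$, let
$$f(t)=m^{2/3}2^{\chi(t-t_0)},\qquad K(n,t)=L(n2^{-t})^\alpha(y_t\sqrt n)^{-\theta}=Nn^{-3/2}\big(n/f(t)\big)^\omega. \tag{9}$$
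We shall see that $K$ counts the labels of size $n$ still near the top, and that $f$ is the size that dominates there. Note that $f=N^{2/3}$ at time
$$t_*=\tfrac23\ell+\kappa\log_2L .$$

Fix $0<\varepsilon\le10^{-6}\beta$. Put $R(t)=N^\varepsilon f(t)^{-1/2}$, and let $t_2=t_*-O(\varepsilon\ell)$ be the last time with $f\le N^{2/3-100\varepsilon}$. For $t_0\le t\le t_2$, a label is *beaten* if it is retired, or if it is grown with $a_i\ge\max(R(t),\Lambda^3/\sqrt{n_i})$. The other occupied challengers are *contenders*.

**Proposition.** W.h.p., for all $t_0\le t\le t_2$:

(A) For each $n\le\Lambda^4R(t)^{-2}$, at most $N^\varepsilon K(n,t)$ contenders have size at most $n$.

(B) Contenders have size at most $N^{50\varepsilon}f(t)$. Unretired challengers have $x_i\le N^{-\varepsilon}\max(a_i,R(t))$.

(C) The state is calm and fine at scale $R(t)$.

*Proof.* Assume the claims at all times in $[t_0,t)$. By Lemmas 3 and 4, beaten labels stay beaten. Their $a_i$ is multiplied by at least $2-O(1/\Lambda)$ per step until they retire.

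*The reflected walk.* Call a contender *free* at time $s$ if it is grown and
$$\Lambda^4/(2y_s)\le\sqrt{n_i}\le1/R(s).$$
This requires $y_s\ge R(s)$, which forces $s>t_0$. Put $X=2\sqrt{n_i}\,u_i$. For a free contender $d_i\le3\Lambda^3/\sqrt{n_i}$, so Lemma 5 applies with $x=\max(d_i,n_i^{-1/2})$. Together with (5) it gives
$$X'=r(X+Z_i)_++O\big((H+X)/\Lambda\big), \tag{10}$$
and the same formula for $2\sqrt{n_i'}\,a_i'$.

If $X>3H$, then $X'\ge1.5X$. Such a label, if it stays free, is beaten within $J=\lceil C\ln\Lambda\rceil$ steps, where $C$ is a large constant. So a label that is free throughout $[s,\hat s+J]$ has $X\le3H$ on $[s,\hat s]$. There $X$ dominates the walk $V^-$ started at time $s$ and driven by the label's own Gaussians.

Let $E_i(s,\hat s)$ be the event that this walk is at most $3H$ at time $\hat s$. It involves only the $Z_i$ from time $s$ on, and Lemma 7 gives
$$\Pr E_i(s,\hat s)\le\lambda^{\hat s-s}N^{o(1)}. \tag{11}$$
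For $\hat s\le s$, let it be the sure event. Then (11) still holds.

*Proof of (A).* Let $\sigma_k$ be the first time $s$ with $y_s2^{(s-k)/2}\ge\Lambda^4$. This quantity grows by a factor $r$ per step. By Lemma 2(c), it exceeds one only after time $k+j_0$.

By (4) and (6), a contender of size at most $n$ at time $t$ has a class with $2^{t-k}=O(\Lambda^2n)$. Since $2^sR(s)^2$ grows geometrically, it is free on $[\sigma_k,t-J]$. It therefore satisfies $E_i(\sigma_k,t-2J)$, an event independent of its class membership.

By Lemma 2 and (11), the expected number of labels in class $k$ satisfying this event is at most
$$Le^{-k}\lambda^{t-\sigma_k}N^{o(1)}=K(2^{t-k},t)N^{o(1)}.$$
Apply Markov's inequality, with a margin $N^{\varepsilon/2}$, to all $O(\ell^2)$ pairs $(k,t)$. Summing over $k$ gives (A), since $K$ increases with $n$.

*Small labels reach the top.* Let $t_0+\varepsilon\ell\le s<t$, and let $k$ be the least integer with $3\cdot2^{s-k}\le R(s)^{-2}$. Since $L^{-\kappa}\le f(s)2^{-s}\le1$ and $\alpha\kappa<0.45$, Lemma 2(d) applies to this class. Also $y_s2^{(s-k)/2}\ge N^{\varepsilon/4}$, so $\sigma_k\le s$.

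At the first time that $y\,2^{(\cdot-k)/2}\ge10$, every member of the class has $X<100$, because $u_i\le Y$. Impose three conditions on a member's Gaussians:

1. From that time until just before $\sigma_k$, all $Z_i\le-101$.
2. The walk $V^+$ started at $\sigma_k$ is zero at time $s$.
3. $Z_i(s)\le-3$.

The first condition involves $O(\ln\Lambda)$ steps. It makes $d_i<0$, so Lemma 5 with $x=n_i^{-1/2}$ gives $X(\sigma_k)=O(1/\Lambda)$. Under the second, $V^+$ never exceeds $3H$, since above that level it can only grow. Induction in (10) then gives $X\le V^++\delta$. The third now gives $d_i\le-R(s)$ at time $s$.

Given the class, these conditions are independent from one member to another. By Lemma 7 and Chernoff's bound, it is overwhelmingly likely that at least $K(2^{s-k},s)N^{-o(1)}\ge N^\varepsilon$ members satisfy them. By (9), their share at time $s+1$ is at least $R(s)N^{-6\varepsilon}$. They are then ahead of every label that had $w_j<R(s)$.

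*Proof of (B).* Suppose a challenger first has $n_i(s)\ge N^{11\varepsilon}f(s)$ at a time $s\ge t_0$. By (4), $s>t_0+\varepsilon\ell$ and $n_i(s)\le3N^{11\varepsilon}f(s)$. Its noise obeys $w_i\le\Lambda N^{-6.5\varepsilon}R(s)$. If $s<t$, the previous step gives $a_i(s+1)\ge R(s)N^{-6\varepsilon}$.

Until it retires, Lemma 6 applies at each step. Indeed $a_i$ is multiplied by at least $0.9$, while $w_i$ is multiplied by at most $0.71$ and $R$ by at most $0.79$. The ratio $a_i/R$ thus gains a factor above $2^{1/6}$ per step, and the label is beaten within $37\varepsilon\ell$ steps. With (4), this proves the first claim.

When a challenger is first beaten, it therefore has
$$x_i\le3N^{50\varepsilon-1}f\le3N^{-101\varepsilon}R.$$
From then until retirement, $x_i/a_i$ grows by at most a factor $1+O(1/\Lambda)$ per step. This proves the second claim.

*Proof of (C).* By (A) and (9), the contenders of size at most $\Lambda^4R^{-2}$ have total share at most
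$$RN^{\varepsilon-2\omega\varepsilon+o(1)}\le RN^{-4\varepsilon}. \tag{12}$$
This proves calmness. At time $\lceil t_0\rceil$ fineness holds because $Y\le R/\Lambda$.

At a later time $t$, take a block of challengers with $a\le\eta$, and put $x=\max(a,R(t-1))$. At time $t-1$ each of its members was tiny, or was counted in (12), or was grown with $a_j\le\min(\Lambda x,\eta)$. By (B) and (C) at $t-1$, the challengers of the last kind have total share at most $2\Lambda x$, and individual shares at most $\Lambda xN^{-\varepsilon}$.

By (5), a prescribed growth factor $g$ confines each of their Gaussians to an interval of length $O(N^{-1/100})$. By Bernstein's inequality, those attaining $g$ have share at most $2\Lambda^2xN^{-\varepsilon}$. This is overwhelmingly likely for all the polynomially many pairs $(x,g)$. The block's share at time $t$ is thus $O(\Lambda^2xN^{-\varepsilon})$, which proves fineness. ∎

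### C. The endgame

At time $t_2$ we have $N^\varepsilon K(N^{-200\varepsilon}f,t_2)<1$. By (A), every contender then has more than $N^{2/3-301\varepsilon}$ members. For $t\ge t_2$ put
$$\rho_t=N^{-1/3}\max\big(1,\;0.8^{\,t-t_2}N^{160\varepsilon}\big),$$
and call the labels with $a_i<\rho_t$ *finalists*. At time $t_2$ every unretired label is grown and satisfies
$$\Lambda^3/\sqrt{n_i}\le\max(a_i,\rho_t). \tag{13}$$
The incumbent is not a finalist, because $y_{t_2}\gg\rho_{t_2}$. By fineness, the finalists at $t_2$ have share at most $2\rho_{t_2}$. By (13), there are at most $N^{480\varepsilon}$ of them.

Let $t_3\le t_2+500\varepsilon\ell$ be the first time with $\rho_t=N^{-1/3}$. Condition (13) persists up to $t_3$, for the following reasons. It implies calmness at scale $\rho_t$. By Lemma 3, an unretired label that is not a finalist nearly doubles $a_i$, and it loses at most a fraction $2\eta$ of its members. It thus keeps (13) and never becomes a finalist. The finalists have total share below $\eta$ until $t_3$. They therefore nearly double, and their $n_i^{-1/2}$ falls faster than $\rho_t$.

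At time $t_3$, (13) shows that the first block has share above $N^{-1/3}$. So it contains all the finalists. By (5), two given finalists tie at that step with probability $O(N^{-1/100})$. Hence w.h.p. there is a single leader.

The leader loses no members, so (13) continues to hold. Every other label has $a_i\ge N^{-1/3}$ and keeps falling behind. By Lemmas 3 and 4, all of them are empty by time $t_3+\ell/3+o(\ell)$.

The winner was a finalist at $t_2$, when it had $N^{2/3+O(\varepsilon)}$ members. By (4), it needs at least $\ell/3-O(\varepsilon\ell)$ further steps. Thus
$$T=t_*+\ell/3+O(\varepsilon\ell).$$
Since $\varepsilon$ is arbitrary, this proves (i) and the first half of (iv).

By (6), the winner's class is $k=\kappa\log_2L+O(\varepsilon\ell)$. From the moment it has $\Lambda^4$ members until $t_2$, its size is of order $2^{t-k}$. With (4), this gives the upper bound in (ii). The lower bound follows from (4) and $n_i(T)=N$.

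### D. Calling the winner

It suffices to prove the second half of (iv) for $\tau=\tau_*-2\zeta$ with $0<\zeta<\beta/4$, since earlier forecasts use less information. Take $\varepsilon\ll\zeta$ and $\hat s=\lfloor(\tau_*-\zeta)\ell\rfloor$.

A label beaten at $\hat s$ is retired by $t_2$, or has $a_i(t_2)\ge N^{-1/3+\zeta-O(\varepsilon)}>\rho_{t_2}$. The winner is therefore a contender up to $\hat s$. For $t\le s\le\hat s$ its size is $N^{2/3+O(\varepsilon)}2^{s-t_*}$. This is below $R(s)^{-2}$ because $\chi<1$. Also $y_s\sqrt{n_i}\ge N^{\beta-3\zeta-O(\varepsilon)}$. So the winner is free on this interval and satisfies $E_i(t,\hat s-J)$.

A label chosen from the history up to $t$ is independent of the later Gaussians. By (11), it satisfies this event with probability at most $N^{-3\theta\zeta/2+o(1)}$. This completes (iv).

## V. Time averages, distributions and criticality

It remains to prove (iii). For $\tau<1-\beta$ the challengers' share is a negative power of $N$, which gives the values of $S$ and $P_c$. Their mean size is $(1+o(1))2^t$ and their maximum is at most $9\Lambda^22^t$. Hence $S_c=L4^tN^{o(1)}$.

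For $\tau>1-\beta$, let $s$ be the last time with $s+\frac12\log_2f(s)\le t-\varepsilon\ell$. Solving this linear relation gives
$$f(s)^{3/2}=N^{1-q+O(\varepsilon)}.$$
For small $\varepsilon$ we have $t_0\le s\le t_*-c\ell$, with $c>0$ independent of $\varepsilon$. A label beaten at $s$ is therefore never a finalist. It is empty by time $s+\log_2(1/R(s))+o(\ell)<t$. Only contenders at $s$ can be occupied at $t$.

Write $R=R(s)$. By (A), at most $N^{1+\varepsilon}R^3$ contenders have size at most $R^{-2}$. The others have $a_i<\Lambda^3R$, so by fineness they number at most $2\Lambda^3NR^3$. Hence at most $N^{q+O(\varepsilon)}$ labels are occupied at time $t$. By (B) and (4), each has at most $N^{1-q+O(\varepsilon)}$ members.

The sizes sum to $N$, so both bounds are sharp. If $Q$ labels are occupied, then
$$\ln(N/P_c)\le S\le\ln Q,\qquad N^2/Q\le\sum n_i^2\le NP_c .$$
Since $q>0$, the term $P_c^2$ is negligible in $S_c$. This proves (iii) and completes the theorem. ∎

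Three consequences can be compared with Ref. [3].

*Thinning.* After the collapse, the number of occupied labels falls on geometric average by a factor $2^{1/(1+\kappa)}\approx1.71$ per step, rather than by $2$. The entropy jumps to $(1+o(1))\ln L$ and then decreases linearly. By bounded convergence, its average over the cycle obeys
$$\frac{\bar S}{\ln L}\to\frac{(1+\kappa)\beta}{2(1+\kappa\beta)} .$$

*Susceptibility.* Letting $q\to0$ and using $S_c\le N^2$ shows that the peak of $S_c$ is $N^{2+o(1)}$. Thus $\gamma=2$ exactly. For $0<z<\beta$, the fraction of the cycle with $S_c\ge N^{2-z}$ tends to $(1+\kappa)z/(1+\kappa\beta)$. The susceptibility is therefore of order $N^2$ for at most a vanishing fraction of the time. The population passes through its most susceptible state without settling there.

*Size distribution.* For $n=N^z$ with $1-\beta<z<1$,
$$\#\{(i,t):t\le T,\ n_i(t)\ge n\}=\frac{N^{1+o(1)}}{n}.$$
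The upper bound holds because at most $N/n$ labels qualify at each time. For the lower bound, take a time at which $1-q$ slightly exceeds $z$. Labels smaller than $n$ then hold $o(N)$ agents, so at least $N/(2P_c)$ labels qualify. The time-averaged sizes thus obey Zipf's law between $N/L$ and $N$.

## VI. Conclusions and outlook

If each $n_i'$ is replaced by its mean, a strict ranking never changes. The model then reduces to tournament selection, with a cycle of $(1+o(1))\log_2N$ steps. The finite population behaves differently, however large it is. Ranking by relative growth rewards large fluctuations, so the lead passes to trends that started later and later, until the leaders have about $N^{2/3}$ members. The single exponent $\kappa$ fixes the winner's delay, the length of the cycle, the decay of diversity and the limit of prediction.

This also clarifies the forecasting difficulties reported in Ref. [3]. When the incumbent disappears, the future winner is smaller than $N/L$ by a factor $L^{\kappa+o(1)}$, so the largest trend is asymptotically never the right guess. For $\beta<\beta_c$ the fastest trend is the right guess. For $\beta_c<\beta<1/2$ no better criterion can help, because the deciding random events have not yet occurred.

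The results are asymptotic and require $\beta<1/2$ and $p_{\rm crit}\le1/N$. They do not cover the limit of fixed $N/L$, or the weaker conformism also simulated in Ref. [3]. For $L\gtrsim\sqrt N$ the estimate in Lemma 4 no longer prevents a dying trend from reviving with a few members. Such a trend would re-enter the race as a very late starter. Whether revivals change the exponents is the natural next question.

## References

[1] S. Bikhchandani, D. Hirshleifer and I. Welch, J. Polit. Econ. **100**, 992 (1992).

[2] M. J. Salganik, P. S. Dodds and D. J. Watts, Science **311**, 854 (2006).

[3] L. M. A. Bettencourt, *From boom to bust and back again: the complex dynamics of trends and fashions*, arXiv:cond-mat/0212267.

[4] T. Tassier, Complexity **9**, 51 (2004).

[5] A. Acerbi, S. Ghirlanda and M. Enquist, PLoS ONE **7**, e32541 (2012).

[6] S. Bornholdt, M. H. Jensen and K. Sneppen, Phys. Rev. Lett. **106**, 058701 (2011); A. Jochim and S. Bornholdt, arXiv:2611.09742.

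[7] H.-O. Bae, S. Y. Cho, J. Yoo and S.-B. Yun, Physica D **472**, 134500 (2025); P. Mazzarisi, A. Muscillo, C. Pacati and P. Pin, arXiv:2411.18541.

[8] D. E. Goldberg and K. Deb, in *Foundations of Genetic Algorithms* (Morgan Kaufmann, 1991), p. 69.

[9] B. L. Miller and D. E. Goldberg, Complex Systems **9**, 193 (1995).

[10] S. Dubuc, Z. Wahrsch. Verw. Gebiete **19**, 281 (1971); P. Mörters and M. Ortgiese, Bernoulli **14**, 277 (2008).

[11] D. V. Lindley, Proc. Cambridge Philos. Soc. **48**, 277 (1952); O. Boxma, A. Löpker, M. Mandjes and Z. Palmowski, arXiv:2003.00936.

[12] S. N. Majumdar, A. J. Bray and G. C. M. A. Ehrhardt, Phys. Rev. E **64**, 015101 (2001); F. Aurzada, S. Mukherjee and O. Zeitouni, arXiv:1703.06447.

[13] F. Aurzada and M. Kettner, *Persistence exponents via perturbation theory: AR(1)-processes*, arXiv:1810.09861.

[14] É. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997).

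[15] S. G. Bobkov, Probab. Theory Relat. Fields **170**, 229 (2018).
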